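\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A Knapp example on the line]{A Knapp example on the line: a short proof of Chen's sharpness theorem for $L^2$ Fourier restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X.~Chen constructed nearly Ahlfors regular measures on $\R$, with prescribed Fourier decay, for which the Mockenhaupt--Mitsis--Bak--Seeger restriction exponent is exactly sharp. We give a short, self-contained proof of his full theorem. Instead of planting an arithmetic Cantor set inside a random one, we make a single binary Cantor set flat at the origin. The extension estimate then fails on the indicators of the intervals $[0,2^{-m}]$, as it fails on small caps in Knapp's example.
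\end{abstract}

\maketitle

\section{Introduction}

Write $\widehat\mu(\xi)=\int e^{-2\pi i x\xi}\,d\mu(x)$, and let $|\cdot|$ denote the Lebesgue measure of a set. Let $0<\beta\le\alpha<1$. Suppose that a probability measure $\mu$ on $\R$ satisfies $|\widehat\mu(\xi)|\lesssim|\xi|^{-\beta/2}$, and $\mu(I)\lesssim |I|^\alpha$ for all intervals $I$. The theorem of Mockenhaupt \cite{Mo} and Mitsis \cite{Mi}, with the endpoint due to Bak and Seeger \cite{BS}, states that
\[
\|\widehat{f\mu}\|_{L^q(\R)}\lesssim\|f\|_{L^2(\mu)}
\qquad\text{for}\qquad q\ge q_0:=2+\frac{4(1-\alpha)}{\beta}.
\]

\subsection*{Previous results}
Hambrook and \L aba \cite{HL} first showed that $q_0$ cannot be lowered in general. Their examples have $\alpha$ in a dense set and $\beta$ arbitrarily close to $\alpha$, and they depend on $q$. Chen \cite[Theorem~3]{Ch} treated all $0<\beta\le\alpha<1$. He found one measure that has the stated Fourier decay with no loss, obeys nearly matching upper and lower bounds on intervals, and fails the estimate for every $2\le q<q_0$.

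Later, Fraser, Hambrook and Ryou \cite{FHR1} and Li and Liu \cite{LL} proved the optimality of $q_0$ by deterministic Diophantine constructions, which also allow $\beta>\alpha$. Higher dimensions are treated in \cite{HL2,FHR2}, and multilinear versions of the examples of \cite{HL,Ch} in \cite{OO}. To our knowledge, the Diophantine constructions do not give Chen's two-sided bounds, and his argument has remained the only proof of his full statement. We prove that statement in the following form.

\begin{theorem}
Let $0<\beta\le\alpha<1$, and let $\phi:[2,\infty)\to(0,\infty)$ be nondecreasing with $\phi(t)\to\infty$. Let $\kappa\in\{0,1\}$, with $\kappa=1$ if $\beta=\alpha$, and put
\[
h(t)=\frac{t^\alpha}{(\log(1/t))^{\kappa}}.
\]
There is a Borel probability measure $\mu$ on a compact set $E\subset[0,1]$ with these properties.
\begin{itemize}
\item[(A)] $|\widehat\mu(\xi)|\lesssim|\xi|^{-\beta/2}$ for all real $\xi\ne0$.
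\item[(B)] For every interval $I$ centered in $E$ with $0<|I|<1/2$,
\[
\frac{h(|I|)}{\phi(1/|I|)}\lesssim\mu(I)\lesssim h(|I|).
\]
\item[(C)] The functions $f_m=\one_{[0,2^{-m}]}$ satisfy $\|f_m\|_{L^2(\mu)}>0$ and, for every $2\le q<q_0$,
\[
\lim_{m\to\infty}\frac{\|\widehat{f_m\mu}\|_{L^q(\R)}}{\|f_m\|_{L^2(\mu)}}=\infty .
\]
\end{itemize}
\end{theorem}

Implied constants depend only on $\alpha,\beta,\phi$, and $L^q$ norms may be infinite. The cases $\kappa=1$ and $\kappa=0$ are the two parts of \cite[Theorem~3]{Ch}.

\subsection*{What is new}
The statement is slightly stronger than Chen's: the test functions are indicators of single intervals rather than of finite unions. His mild hypothesis $\phi(2t)\le\phi(t)+C$ is also not needed. The main contribution, however, is the proof.

The proofs in \cite{HL,Ch} plant a second, arithmetic Cantor set inside a random one and test on its finite stages. We use a different mechanism. At each step of a binary construction we keep either both halves or one half of every interval. In the second case we follow one rule: \emph{near the origin, keep the left half}. As a result, $E\cap[0,r]$ lies within $O(r^{2\alpha/\beta})$ of a set with very small sumsets. That set plays the role of the tangent line in Knapp's example for the parabola. The rule affects so little mass that the triangle inequality controls its effect on $\widehat\mu$.

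The following parts of the proof in \cite{Ch} are no longer needed.
\begin{itemize}
\item The second tree, the procedure for inserting and isolating it, the growing bases, and the two coupled sequences of branching numbers. In their place is one explicit set of binary digit positions. The parameter $\beta$ enters the construction only through the meaning of ``near the origin''.
\item The special initial stages and the transfer from integer to real frequencies. Our increments are signed sums of Haar functions, which we bound on all of $\R$.
\item The energy count at finite stages, Salem's trick, the smooth cutoffs, and the decay estimates for localized measures used to pass to the limit. We apply Plancherel's theorem once, to the limiting measure.
\item The separate treatment of the second part of the theorem.
\end{itemize}

\subsection*{Ideas taken from earlier work}
Choosing each generation at random and telescoping the Fourier transforms follows \L aba and Pramanik \cite{LP}. Keeping one or both halves, with a logarithmic excess of intervals, is the scheme of \cite[Section~2]{Ch}, where it is used for measures without property (C). Bounding an even moment from below through a small sumset is the idea of \cite{HL}. Progressions of slowly growing length appear in \cite{Ch}, where a footnote also mentions Plancherel's theorem as an alternative to Salem's trick. Lemma~\ref{signs} is a case of the Salem--Zygmund inequality \cite{SZ}, and we include its proof. Beyond basic measure theory and Fourier analysis, we use only Hoeffding's inequality.

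\section{Two lemmas}

The first lemma tells us which halves to keep.

\begin{lemma}\label{signs}
Let $n\ge1$, and let $A\subset2^{-n}\Z\cap[0,1)$ have $N\ge1$ elements. There are signs $\eps_a=\pm1$ such that
\[
\Big|\sum_{a\in A}\eps_ae^{-2\pi ia\xi}\Big|\le11\sqrt{nN}\qquad\text{for all }\xi\in\R.
\]
\end{lemma}

\begin{proof}
Take independent uniform signs and call the sum $P(\xi)$. Hoeffding's inequality \cite{Ho} states that $\mathbb P(|\sum_a\eps_ac_a|\ge t)\le2e^{-t^2/(2N)}$ for $c_a\in[-1,1]$ and $t>0$. Applied to the real and imaginary parts, it gives $\mathbb P(|P(\xi)|\ge4\sqrt{nN})\le4e^{-4n}$ for each $\xi$. Since $4^{n+1}e^{-4n}<1$, some choice of signs has $|P|\le4\sqrt{nN}$ at all $4^n$ points of $2^{-n}\Z\cap[0,2^n)$. As $P$ has period $2^n$ and $|P'|\le2\pi2^n$, it follows that $|P|\le4\sqrt{nN}+2\pi$ everywhere.
\end{proof}

The second lemma tells us when to keep both halves. A \emph{run} is a set of consecutive integers.

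\begin{lemma}\label{digits}
There is a set $S$ of positive integers such that $S\cap[1,n]$ is a union of $o(n)$ runs and $s(n):=\#(S\cap[1,n])$ satisfies, for $n\ge1$,
\begin{gather}
\alpha n\le s(n)\le\alpha n+o(n),\label{density}\\
h(2^{-n})/\phi(2^n)\lesssim2^{-s(n)}\lesssim h(2^{-n}).\label{gauge}
\end{gather}
\end{lemma}

\begin{proof}
Put
\[
g(n)=\Big\lceil\alpha n+\kappa\log_2\Big(1+\frac{1-\alpha}{2}\,n\Big)\Big\rceil .
\]
The function inside the ceiling has derivative in $(0,1)$ on $[0,\infty)$, so $g(n)-g(n-1)\in\{0,1\}$. Also $g(0)=0$, and $2^{-g(n)}\approx h(2^{-n})$ for $n\ge1$.

Let $\ell(n)=\max\{1,\lfloor\min(\sqrt n,\log_2\phi(2^n))\rfloor\}$, which is nondecreasing and tends to infinity. Cut the positive integers into consecutive blocks, giving length $\ell(n)$ to the block that starts at $n$. From each block $\{u+1,\dots,v\}$, put the first $g(v)-g(u)$ integers into $S$. For $n$ in this block we have $s(n)=\min\{g(u)+n-u,\ g(v)\}$, and hence
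\[
g(n)\le s(n)\le g(n)+\ell(n).
\]
This gives \eqref{density} and \eqref{gauge}, because $\ell(n)\le\sqrt n$ and $2^{\ell(n)}\lesssim\phi(2^n)$. Each block contributes at most one run, and only $o(n)$ blocks meet $[1,n]$ because their lengths tend to infinity.
\end{proof}

\section{Proof of the theorem}

\subsection*{The construction}
Fix $S$ as in Lemma~\ref{digits}, and put
\[
\theta=\frac{\beta}{2\alpha}\in\big(0,\tfrac12\big].
\]
Generation $n$ will consist of $2^{s(n)}$ closed dyadic intervals of length $2^{-n}$. Let $A_n$ denote the set of their left endpoints. Generation $0$ is $[0,1]$. At step $n\ge1$, bisect every interval of generation $n-1$.
\begin{itemize}
\item If $n\in S$, keep both halves of every interval.
\item If $n\notin S$, take signs $(\eps_a)_{a\in A_{n-1}}$ from Lemma~\ref{signs}, and then
\begin{equation}\label{rule}
\text{reset }\eps_a=+1\text{ whenever }a<2^{-\theta n}.
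\end{equation}
From the interval with left endpoint $a$, keep the left half if $\eps_a=+1$ and the right half if $\eps_a=-1$.
\end{itemize}
By \eqref{rule}, the interval $[0,2^{-n}]$ belongs to generation $n$ for every $n$.

Let $E_n$ be the union of the intervals of generation $n$, let $\mu_n$ be normalized Lebesgue measure on $E_n$, and let $E=\bigcap_nE_n$. For $j\ge n$, the measure $\mu_j$ gives mass $2^{-s(n)}$ to each interval of generation $n$. So the distribution functions of $\mu_j$ and $\mu_n$ differ by at most $2^{-s(n)}$, and these continuous functions converge uniformly. Thus $\mu_n$ converges weakly to a nonatomic probability measure $\mu$ on $E$, which gives mass $2^{-s(n)}$ to each interval of generation $n$.

\subsection*{Proof of (A)}
If $n\in S$, then $\mu_n=\mu_{n-1}$. Let $n\notin S$, so that $\#A_{n-1}=2^{s(n)}$. With the Haar function $H=\one_{[0,1/2)}-\one_{[1/2,1)}$, the density of $\mu_n-\mu_{n-1}$ is
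\[
2^{-s(n)}\sum_{a\in A_{n-1}}\eps_a\,2^{n-1}H\big(2^{n-1}(x-a)\big).
\]
Therefore
\[
\widehat{\mu_n}(\xi)-\widehat{\mu_{n-1}}(\xi)=\widehat H(2^{1-n}\xi)\,P_n(\xi),
\qquad
P_n(\xi):=2^{-s(n)}\sum_{a\in A_{n-1}}\eps_ae^{-2\pi ia\xi}.
\]
The intervals affected by \eqref{rule} all lie in $[0,2^{-m}]$, where $m=\lfloor\theta n\rfloor\le n-1$. So the proportion of signs that were reset is at most $2^{-s(m)}\le2^{-\alpha m}\le2\cdot2^{-\beta n/2}$. By Lemma~\ref{signs}, the triangle inequality and \eqref{gauge},
\begin{equation}\label{increment}
|P_n(\xi)|\le11\sqrt{n2^{-s(n)}}+4\cdot2^{-\beta n/2}
\lesssim n^{(1-\kappa)/2}\,2^{-\alpha n/2}+2^{-\beta n/2}.
\end{equation}
Since $\kappa=1$ or $\beta<\alpha$, the right side is $\lesssim2^{-\beta n/2}$. Both $|\widehat H(t)|$ and $|\widehat{\mu_0}(t)|$ are at most $\min(1,1/|t|)$. Telescoping therefore gives, for $|\xi|\ge1$,
\[
|\widehat\mu(\xi)|\lesssim
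\sum_{1\le 2^n\le|\xi|}\frac{2^{n(1-\beta/2)}}{|\xi|}+\sum_{2^n>|\xi|}2^{-\beta n/2}
\lesssim|\xi|^{-\beta/2}.
\]
For $0<|\xi|<1$, the bound follows from $|\widehat\mu|\le1$.

\subsection*{Proof of (B)}
Choose $n\ge1$ with $2^{-n-1}<|I|\le2^{-n}$. Then $I$ meets at most three intervals of generation $n$. Its center lies in an interval of generation $n+2$, and that interval is contained in $I$. Hence
\[
\tfrac14\,2^{-s(n)}\le\mu(I)\le3\cdot2^{-s(n)}.
\]
Now (B) follows from \eqref{gauge}, since $h(2^{-n})\approx h(|I|)$ and $\phi(2^n)\le\phi(1/|I|)$.

\subsection*{Proof of (C)}
Fix $2\le q<q_0$ and an integer $k\ge q/2$. Given $m\ge1$, put $J=[0,2^{-m}]$ and $n=\lfloor m/\theta\rfloor>m$. Then $\mu(J)=2^{-s(m)}>0$. By \eqref{density}, as $m\to\infty$,
\begin{equation}\label{sizes}
s(n)=\alpha n+o(n),\qquad s(m)=\beta n/2+o(n).
\end{equation}

For $m<j\le n$ we have $2^{-m}\le2^{-\theta j}$. So at each such step $j\notin S$, rule \eqref{rule} keeps the left half of every interval inside $J$. The probability measure $\sigma=f_m\mu/\mu(J)$ is therefore carried by
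\[
F=\Big\{\sum_{j\in S\cap(m,n]}d_j2^{-j}:\ d_j\in\{0,1\}\Big\}+[0,2^{-n}].
\]
Split $S\cap(m,n]$ into $b=o(n)$ disjoint runs. The sums $\sum d_j2^{-j}$ over a run of length $L$ form an arithmetic progression with $2^L$ terms, whose $k$-fold sumset has at most $k2^L$ terms. The set $F$ is the sum of these $b$ progressions and $[0,2^{-n}]$. Hence its $k$-fold sumset $F_k=F+\dots+F$ satisfies
\begin{equation}\label{sumset}
|F_k|\le k^{b+1}\,2^{s(n)-s(m)-n}=2^{-(1-\alpha+\beta/2)n+o(n)}.
\end{equation}

Next we claim that
\begin{equation}\label{uncertainty}
\int_\R|\widehat\sigma|^q\ge\int_\R|\widehat\sigma|^{2k}\ge\frac1{|F_k|}.
\end{equation}
The first inequality holds because $|\widehat\sigma|\le1$. For the second, we may assume that the middle integral is finite. By Plancherel's theorem, the convolution power $\sigma^{*k}$ then has a density $w\in L^2$ with $\|w\|_2^2=\int|\widehat\sigma|^{2k}$. Since $\sigma^{*k}$ is a probability measure on $F_k$, the Cauchy--Schwarz inequality gives $1=(\int_{F_k}w)^2\le|F_k|\,\|w\|_2^2$, as claimed.

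Combining \eqref{sizes}, \eqref{sumset} and \eqref{uncertainty}, we obtain
\[
\frac{\|\widehat{f_m\mu}\|_{L^q(\R)}^q}{\|f_m\|_{L^2(\mu)}^q}
=\mu(J)^{q/2}\int_\R|\widehat\sigma|^q
\ge2^{(1-\alpha+\beta/2-\beta q/4)n+o(n)}
=2^{\beta(q_0-q)n/4+o(n)}.
\]
This tends to infinity with $m$, and the proof is complete. \qed

\section{The other two theorems of Chen's paper}

The same argument gives Theorems 1 and 2 of \cite{Ch}. Long runs were needed only for (C). If we take $\beta=\alpha$ and $\ell\equiv1$, then $s=g$, and the proof of (B) gives $\mu(I)\approx h(|I|)$.

For $\kappa=1$ we obtain $\mu(I)\approx|I|^\alpha/\log(1/|I|)$ and $|\widehat\mu(\xi)|\lesssim|\xi|^{-\alpha/2}$. This is \cite[Theorem~1]{Ch}.

For $\kappa=0$ we obtain $\mu(I)\approx|I|^\alpha$, which extends to $1/2\le|I|<1$ by monotonicity. Estimate \eqref{increment} still holds and now reads $|P_n|\lesssim n^{1/2}2^{-\alpha n/2}$. The same summation gives $|\widehat\mu(\xi)|\lesssim|\xi|^{-\alpha/2}\log^{1/2}|\xi|$ for $|\xi|\ge2$. This is \cite[Theorem~2]{Ch}.

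\end{document}
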